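\documentclass[reprint,twocolumn,amsmath,amssymb,aps,pra]{revtex4-1}

\usepackage[breaklinks=true,colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{The repertoire of a quantum piano}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, up to constant factors, how large a quantum piano must be to play any given melody of $n$ beats by itself. If the intended tone is to be more probable than every other tone by a margin $\gamma$, then $\Theta(\sqrt n+\gamma^2 n)$ levels are necessary and sufficient, whereas a classical aleatoric instrument needs $\Theta(n)$ states for every $\gamma>0$. A pure state and a single unitary attain this law, and no quantum channel improves on it. The same law settles the worst-case size of quantum finite automata for periodic unary languages.
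\end{abstract}

\maketitle

\section{Introduction}

One reservation belongs at the outset: nothing below bears on whether a piece is worth hearing. We ask only how large an instrument must be to play it. A music box keeps its place in a tune by the position of its cylinder, and a longer tune calls for more positions. One may wonder whether chance, or coherent superposition, allows a more economical mechanism.

Putz and Svozil~\cite{PS} quantized the piano by making the tones of an octave an orthonormal basis. A composition is then a unitary motion of a superposition, and each member of a classical audience hears a tone drawn according to the Born rule. They suggested that this goes far beyond classical aleatoric music. Later work has taken up perception~\cite{PS21}, composition on quantum computers~\cite{Miranda}, and the compatibility of successive Born transition matrices~\cite{Biamonte}.

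The statistics in Ref.~\cite{PS} are products of single-beat distributions, so a performer with dice and a written score can reproduce them. Any advantage must therefore lie in the resources. We shall count the levels of an instrument that repeats one fixed step and has no external score to consult.

Such an instrument is a quantum finite automaton over a one-letter alphabet~\cite{MC,AY}, and the closest earlier results come from that field. Special periodic languages need only logarithmically many quantum states~\cite{AF}, and small automata exist more generally when the Fourier coefficients have a small absolute sum~\cite{BMP05}. For an arbitrary sequence $P_t$ of probabilities with period $n$, Mereghetti and Palano~\cite{MP} showed that $2\sqrt{6n}+25$ states produce $\alpha P_t+\beta$ for some $\alpha>0$ and $\beta\ge0$. Bertoni, Mereghetti and Palano~\cite{BMP03} showed that some languages of period $n$ need $\Omega(\sqrt{n/\log n})$ states under unitary evolution. Wolf and P\'erez-Garc\'ia~\cite{WP} bounded the dimension of a system by the linear dependencies in its time series. Chen and Wu~\cite{CW} found sharp quadratic costs for the classical simulation of quantum automata when no gap between the outcomes is prescribed.

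For a listener the factor $\alpha$ is decisive, since it measures how far the melody stands out from the noise. To our knowledge its optimal dependence on the size of the instrument has not been determined. We find it over the entire range. In particular, with order $\sqrt n$ levels the best margin that can be guaranteed is of order $n^{-1/4}$. We also remove the logarithm from the lower bound and extend that bound to arbitrary channels.

We first fix the nomenclature and state the result. We then build the instruments and show that they cannot be made smaller. Finally we turn to the audience and to entanglement among keys.

\section{Quantum musical instruments}

\subsection{Pianos, melodies and scores}

Fix a set of $q\ge2$ tones $\tau$. The white keys $\mathsf c,\mathsf d,\ldots,\mathsf b$ give $q=7$, and a single key that is sounding or silent gives $q=2$. Constants in $O$ and $\Theta$ may depend on $q$.

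A \emph{piano with $d$ levels} consists of a state $\rho$ on $\mathbb C^d$, a quantum channel $\Phi$, and positive operators $E_\tau$ with $\sum_\tau E_\tau=I$. At beat $t=0,1,\ldots$ a listener hears $\tau$ with probability
\begin{equation}
p_t(\tau)=\tr\bigl[E_\tau\,\Phi^t(\rho)\bigr].
\label{e-born}
\end{equation}
As in Ref.~\cite{PS}, different listenings are independent, so each one uses its own copy of the state. The piano may be designed for the piece, and we count only its levels.

Two special cases will be important. A \emph{classical} piano is a Markov chain with $d$ states, each of which emits a random tone. A \emph{closed} piano with $d'$ octaves has Hilbert space $\mathbb C^{d'}\otimes\mathbb C^q$, a pure initial state, and a unitary step. Its listener notes the name of the tone and ignores the octave, so that $E_\tau=I\otimes\ket{\Psi_\tau}\bra{\Psi_\tau}$ for an orthonormal basis $\{\ket{\Psi_\tau}\}$. For $d'=1$ this is the bundled octave of Ref.~\cite{PS}, with the same unitary applied at each beat.

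A \emph{melody} is a sequence of tones $\sigma_0,\ldots,\sigma_{n-1}$. It is \emph{played with contrast $\gamma$} if
\begin{equation}
p_t(\sigma_t)-p_t(\tau)\ge\gamma
\quad\text{for all }t<n,\ \tau\ne\sigma_t .
\end{equation}
More generally, a \emph{score} of period $n$ is a sequence of probability distributions $P_t=P_{t+n}$ on the tones. It is \emph{rendered with contrast $\gamma$} if
\begin{equation}
p_t(\tau)=\gamma P_t(\tau)+\frac{1-\gamma}{q}
\quad\text{for all }t\ge0 .
\label{e-render}
\end{equation}
Rendering the score $P_t(\tau)=\delta_{\tau\sigma_t}$ plays the melody in an endless loop.

\subsection{Seven tones from three levels}

A small example shows where a saving can come from. Its principle, that few energy levels have many differences, also underlies Ref.~\cite{MP}. With $\zeta=e^{2\pi i/7}$, let
\begin{equation}
\ket{\psi_t}=\tfrac1{\sqrt3}\,(1,\zeta^t,\zeta^{3t}).
\end{equation}
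The differences of $0,1,3$ cover each nonzero residue modulo $7$ once. Hence $\vert\langle\psi_s\vert\psi_t\rangle\vert^2=2/9$ for $s\not\equiv t$.

The seven operators $\frac37\ket{\psi_s}\bra{\psi_s}$ sum to $I$, and we label them by the white keys. At each beat the next tone of the C major scale is then heard with probability $3/7$, and each other tone with probability $2/21$. Three levels thus repeat the scale forever with contrast $1/3$.

No Markov chain with fewer than seven states does so with a fixed positive contrast. Its periods divide $60$, so $p_{60t}$ converges, while the tone required at beat $60t$ keeps cycling.

\subsection{Size versus contrast}

\begin{theorem}
\label{t-main}
Let $n\ge1$, $0<\gamma\le1$ and $\kappa=12q(q-1)$.

(i) Every score of period $n$ is rendered with contrast $\gamma$ by a closed piano with at most
\begin{equation}
24\,q\,\max\{\sqrt n,\ \kappa^2\gamma^2n\}
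\end{equation}
octaves.

(ii) Suppose that every melody of $n$ beats on two given tones is played with contrast $\gamma$ by some piano with at most $d$ levels. Then
\begin{equation}
d>\sqrt{n/22}\qquad\text{and}\qquad d\ge\gamma^2n/6 .
\end{equation}

(iii) If the pianos in (ii) are classical, then $d>n/22$.

(iv) There is an absolute constant $c_0>0$ with the following property. For large $n$, all but a fraction $2^{1-n/4}$ of the two-tone melodies need, for every $\gamma$, at least $c_0(\sqrt n+\gamma^2n)$ levels and at least $c_0n$ classical states.
\end{theorem}

A counter with $n$ states plays any melody with contrast $1$. The worst-case size is therefore
\begin{equation}
d_{\rm quantum}=\Theta(\sqrt n+\gamma^2n),\qquad
d_{\rm classical}=\Theta(n).
\label{e-law}
\end{equation}
Equivalently, for $C\sqrt n\le d\le n$ with $C$ a large enough constant, the best contrast that $d$ levels guarantee is $\Theta(\sqrt{d/n})$. We have not optimized the constants.

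In the language of automata, a set $\mathcal L$ of word lengths is recognized with \emph{isolation} $\eta$ if, for some cut point $\lambda$, the acceptance probability is at least $\lambda+\eta$ on $\mathcal L$ and at most $\lambda-\eta$ elsewhere.

\begin{corollary}
\label{c-aut}
For $0<\eta\le1/2$, the worst-case number of states needed to recognize a unary language of period $n$ with isolation $\eta$ is $\Theta(\sqrt n+\eta^2n)$. This holds both for measure-once unitary automata and for one-way automata whose steps are arbitrary channels.
\end{corollary}

The upper bound is (i) with $q=2$, $\gamma=2\eta$ and $\lambda=1/2$. The lower bound follows from Sec.~\ref{s-limits} with $\gamma=\eta$ and the observable $A=E_{\rm accept}-\lambda I$. End markers can be absorbed into $\rho$ and $E_{\rm accept}$.

\section{Quantum musical compression}

The construction rests on a statement about a single observable in continuous time. Below, $\Vert\cdot\Vert$ is the operator norm, a hat denotes Fourier coefficients, and $\int$ is the normalized integral over $[0,2\pi)$.

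\begin{lemma}
\label{l-comp}
Let $L,r\ge1$ be integers, $m=2L+1$ and $b=mr$. Let $f$ be a real trigonometric polynomial of degree at most $Lb$ with $\vert f\vert\le1$. On a space of dimension less than $4b$ there are a Hamiltonian $H$ with integer eigenvalues, a unit vector $\ket\psi$, and a Hermitian operator $A$ such that $\Vert A\Vert\le12\sqrt m$ and
\begin{equation}
f(\theta)=\bra\psi e^{iH\theta}Ae^{-iH\theta}\ket\psi
\quad\text{for all }\theta .
\end{equation}
\end{lemma}

We shall split $f$ into frequency bands, write each band into several rows of a matrix at random offsets, and let Grothendieck's theorem choose the initial superposition.

\subsection{Splitting the signal into bands}

Let $w(k)=\max\{0,1-\vert k\vert/b\}$. The Fej\'er kernel $F_b(\theta)=\sum_kw(k)e^{ik\theta}$ is nonnegative and has integral one. For $\vert l\vert\le L$ put
\begin{equation}
\begin{split}
g_l(\theta)&=\sum_{\vert k\vert<b}w(k)\hat f(lb+k)e^{ik\theta}\\
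&=\int f(\varphi)e^{-ilb\varphi}F_b(\theta-\varphi)\,d\varphi .
\end{split}
\end{equation}
Since $\sum_{\vert l\vert\le L}w(h-lb)=1$ for $\vert h\vert\le Lb$, we have
\begin{equation}
f(\theta)=\sum_{\vert l\vert\le L}e^{ilb\theta}g_l(\theta).
\label{e-bands}
\end{equation}

The coefficients $w$ vanish at the nonzero multiples of $b$. The functions $e^{ilb\varphi}$ are therefore orthonormal for the probability measure $F_b(\theta-\varphi)\,d\varphi$. Bessel's inequality, used as in the Littlewood--Paley theory of equal intervals, gives
\begin{equation}
\sum_{\vert l\vert\le L}\vert g_l(\theta)\vert^2\le1
\quad\text{for every }\theta .
\label{e-bessel}
\end{equation}

\subsection{Random detuning}

Take $r$ rows for each of the $m$ bands, hence $b$ rows in all, and let $l(j)$ be the band of row $j$. Choose independent offsets $\xi_j$ uniformly from $\{0,\ldots,b-1\}$. For the $3b-2$ columns $k=-b+1,\ldots,2b-2$ define
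\begin{equation}
X_{jk}=\frac1r\,\hat g_{l(j)}(k-\xi_j),\qquad
\omega_j=l(j)\,b-\xi_j .
\end{equation}
Each row contains all coefficients of its band, and its offset cancels against $\omega_j$. By Eqs.~(\ref{e-bands}) and (\ref{e-bessel}), \emph{every} choice of offsets gives
\begin{equation}
\sum_{j,k}X_{jk}e^{i(\omega_j+k)\theta}=f(\theta),\qquad
\sum_{j,k}\vert X_{jk}\vert^2\le\frac1r .
\label{e-exact}
\end{equation}

For a complex vector $y$ with all $\vert y_k\vert\le1$, write $Z_j(y)=\sum_kX_{jk}y_k$. We claim that some choice of offsets satisfies
\begin{equation}
\Vert X\Vert_{\infty\to1}:=\sup_y\sum_j\vert Z_j(y)\vert
\le\frac{3\pi}{2}\sqrt{3m}.
\label{e-cut}
\end{equation}

First fix $y$ and put $Y(\theta)=\sum_ky_ke^{-ik\theta}$, so that $\int\vert Y\vert^2\le3b$. The number $rZ_j(y)$ is the Fourier coefficient of $g_{l(j)}Y$ at $-\xi_j$. Parseval's identity gives
\begin{equation}
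\EE\vert Z_j(y)\vert^2\le\frac1{r^2b}\int\vert g_{l(j)}\vert^2\vert Y\vert^2 .
\end{equation}
Summing over $j$ and using Eq.~(\ref{e-bessel}), we obtain $\sum_j\EE\vert Z_j(y)\vert^2\le3/r$. There are $mr$ rows, so the Cauchy--Schwarz inequality yields
\begin{equation}
\sum_j\EE\vert Z_j(y)\vert\le\sqrt{3m}.
\label{e-mean}
\end{equation}

To make this uniform in $y$, we follow the method that Rudelson and Vershynin~\cite{RV} applied to random submatrices. It uses two standard facts about independent uniform signs $\epsilon_j$~\cite{LT}. \emph{Symmetrization} states that independent random functions $h_j$ obey
\[
\EE\sup_y\sum_j\bigl(h_j(y)-\EE h_j(y)\bigr)\le2\,\EE\sup_y\sum_j\epsilon_jh_j(y).
\]
\emph{Contraction}~\cite[Eq.~(4.20)]{LT} states that, for a bounded set of real vectors $z$,
\[
\EE\sup_z\sum_j\epsilon_j\vert z_j\vert\le\EE\sup_z\sum_j\epsilon_jz_j .
\]

Let $W=\sup_y\sum_j\vert\operatorname{Re}Z_j(y)\vert$. Apply the first fact to $h_j=\vert\operatorname{Re}Z_j\vert$, and then the second with the offsets held fixed. Together with Eqs.~(\ref{e-mean}) and (\ref{e-exact}) this gives
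\begin{equation}
\begin{split}
\EE W&\le\sqrt{3m}+2\,\EE\sup_y\sum_j\epsilon_j\operatorname{Re}Z_j(y)\\
&=\sqrt{3m}+2\,\EE\sum_k\Bigl\vert\sum_j\epsilon_jX_{jk}\Bigr\vert\\
&\le\sqrt{3m}+2\,\EE\sum_k\Bigl(\sum_j\vert X_{jk}\vert^2\Bigr)^{1/2}\\
&\le\sqrt{3m}+2\sqrt{3b/r}=3\sqrt{3m}.
\end{split}
\end{equation}
Finally, $\vert z\vert=\frac\pi2\int\vert\operatorname{Re}(e^{i\varphi}z)\vert\,d\varphi$ for complex $z$, and the admissible vectors $y$ are invariant under a common phase. Hence $\Vert X\Vert_{\infty\to1}\le\frac\pi2W$, which proves Eq.~(\ref{e-cut}). We fix such offsets.

\subsection{Choosing the coherent superposition}

Grothendieck's theorem, in its factorization form~\cite{Pisier}, states the following. For every complex matrix $X$ there are unit vectors $u,v$ with nonnegative entries, and a matrix $M$, such that
\begin{equation}
X_{jk}=u_jM_{jk}v_k,\qquad
\Vert M\Vert\le K_G\Vert X\Vert_{\infty\to1}.
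\end{equation}
The complex Grothendieck constant satisfies $K_G<1.41$~\cite{Haagerup}. So here $\Vert M\Vert\le12\sqrt m$.

This passage from the $\infty\to1$ norm to the operator norm is familiar from column selection~\cite{Tropp}, where heavy columns are discarded. We need not discard anything, because the weights can serve as amplitudes. Take one level $\ket j$ for each row and one level $\ket{k}'$ for each column, $4b-2$ orthonormal vectors in all, and set
\begin{equation}
\begin{split}
&H\ket j=\omega_j\ket j,\qquad H\ket k'=-k\ket k',\\
&\ket\psi=\frac1{\sqrt2}\begin{pmatrix}u\\ v\end{pmatrix},\qquad
A=\begin{pmatrix}0&M\\ M^\dagger&0\end{pmatrix}.
\end{split}
\end{equation}
Then $\Vert A\Vert=\Vert M\Vert$. The expectation of $A$ at time $\theta$ is
\begin{equation}
\operatorname{Re}\sum_{j,k}u_jM_{jk}v_k\,e^{i(\omega_j+k)\theta}=f(\theta),
\end{equation}
by Eq.~(\ref{e-exact}). This proves Lemma~\ref{l-comp}.

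\subsection{Bundling the tones into octaves}

Let a score of period $n$ be given, and put $\theta_t=2\pi t/n$. For each tone define
\begin{equation}
f_\tau(\theta)=\frac1n\sum_{t=0}^{n-1}\Bigl(P_t(\tau)-\frac1q\Bigr)F_n(\theta-\theta_t).
\end{equation}
The weights $F_n(\theta-\theta_t)/n$ are nonnegative, sum to one, and equal $\delta_{st}$ at $\theta=\theta_s$. Hence $f_\tau$ has degree less than $n$, and
\[
\vert f_\tau\vert\le1,\qquad f_\tau(\theta_t)=P_t(\tau)-\frac1q,\qquad \sum_\tau f_\tau=0 .
\]

Let $x=\min\{\sqrt n,(\kappa\gamma)^{-2}\}$. The number of octaves allowed in (i) is $24q\,n/x$. Suppose first that $x\ge3$. Let $m=2L+1$ be the largest odd integer not exceeding $x$, and let $r=\lceil n/(Lm)\rceil$. Then $m>3x/5$, $L\ge m/3$ and $Lb\ge n$. Moreover,
\begin{equation}
b\le\frac nL+m\le\frac{5n}x+x\le\frac{6n}x .
\end{equation}

Apply Lemma~\ref{l-comp} to each $f_\tau$, obtaining $H_\tau$, $\ket{\psi_\tau}$ and $A_\tau$. On the direct sum, of dimension $d'\le4qb\le24q\,n/x$, define
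\begin{equation}
\begin{split}
&\ket\psi=\frac1{\sqrt q}\bigoplus_\upsilon\ket{\psi_\upsilon},\qquad
U=\bigoplus_\upsilon e^{-2\pi iH_\upsilon/n},\\
&G_\tau=\frac Iq+\gamma\bigoplus_\upsilon(q\delta_{\tau\upsilon}-1)A_\upsilon .
\end{split}
\end{equation}
The $G_\tau$ sum to $I$. They are positive because
\[
12\gamma(q-1)\sqrt m\le\kappa\gamma\sqrt x/q\le1/q .
\]
Since $\sum_\upsilon f_\upsilon=0$, the expectation of $G_\tau$ in the state $U^t\ket\psi$ is $1/q+\gamma f_\tau(\theta_t)$. This is Eq.~(\ref{e-render}).

If $x<3$, use instead a cyclic shift $U$ on $d'=n<3n/x$ levels, started in level $0$. Let $G_\tau$ be diagonal, with its entries given by Eq.~(\ref{e-render}).

In either case Naimark's dilation produces a closed piano. The map
\[
V\ket\phi=\sum_\tau\sqrt{G_\tau}\ket\phi\otimes\ket{\Psi_\tau}
\]
is an isometry with $V^\dagger(I\otimes\ket{\Psi_\tau}\bra{\Psi_\tau})V=G_\tau$. The initial state $V\ket\psi$ and the unitary $VUV^\dagger+I-VV^\dagger$ therefore give the same probabilities with $d'$ octaves. This proves Theorem~\ref{t-main}(i).

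\section{Quantum musical limitations}
\label{s-limits}

Encode a melody on the tones $\mathsf c$ and $\mathsf g$ by signs $s_t=\pm1$, and put $A=E_{\mathsf c}-E_{\mathsf g}$. All that we shall use is
\begin{equation}
x_t=\tr[A\Phi^t(\rho)],\qquad s_tx_t\ge\gamma,\qquad\Vert A\Vert\le1 .
\label{e-signal}
\end{equation}
Write $\rho_j=\Phi^j(\rho)$ and $A_i=(\Phi^*)^i(A)$. The adjoint map $\Phi^*$ is positive and unital, so $\Vert A_i\Vert\le1$. Thus
\begin{equation}
x_{i+j}=\tr(A_i\rho_j),\qquad\tr A_i^2\le d,\qquad\tr\rho_j^2\le1 .
\label{e-hankel}
\end{equation}

\subsection{Limits on the contrast}

We adapt the discrepancy method of communication complexity~\cite{LS}. Let $p$ be an odd prime with $2p-1\le n$, and let $\chi$ be the Legendre symbol modulo $p$. Choose $s_t=\chi(t)$ whenever $p$ does not divide $t$.

With all indices running from $0$ to $p-1$, put $B_i=\sum_j\chi(i+j)\rho_j$. The identity $\sum_i\chi(i+j)\chi(i+j')=p\,\delta_{jj'}-1$ gives
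\begin{equation}
\sum_i\tr B_i^2=p\sum_j\tr\rho_j^2-\tr\Bigl(\sum_j\rho_j\Bigr)^2\le p^2-\frac{p^2}d .
\end{equation}
By Eq.~(\ref{e-hankel}) and the Cauchy--Schwarz inequality,
\begin{equation}
\begin{split}
\gamma p(p-1)&\le\sum_{i,j}\chi(i+j)x_{i+j}=\sum_i\tr(A_iB_i)\\
&\le p\sqrt{p(d-1)} .
\end{split}
\end{equation}
Hence $d\ge1+\gamma^2(p-1)^2/p\ge\gamma^2(p-1)$.

For $n\ge5$, Bertrand's postulate provides an admissible $p>n/4$, and then $p-1\ge2p/3>n/6$. For smaller $n$ the bound $d\ge\gamma^2n/6$ is trivial. This proves the second inequality in (ii).

\subsection{Limits on the length}

By the Cayley--Hamilton theorem, $x_t$ obeys a real recurrence
\begin{equation}
x_t=c_1x_{t-1}+\cdots+c_Dx_{t-D}\qquad(t\ge D).
\label{e-rec}
\end{equation}
One may take $D=d^2$ for a quantum piano~\cite{WP} and $D=d$ for a classical one. A recurrence of lower order is included by setting coefficients to zero.

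Let $S(n,D)$ be the number of sign patterns of those solutions $(x_0,\ldots,x_{n-1})$ that have no zero entry, as the coefficients and the initial values range over all reals.

\begin{lemma}
\label{l-count}
For $u=n/D\ge1$,
\begin{equation}
S(n,D)\le\bigl[16e^3\,u(u+2)^2\bigr]^D .
\end{equation}
In particular, $S(n,D)<2^n$ whenever $n\ge22D$.
\end{lemma}

We use Warren's theorem~\cite[Theorem~2]{Warren}. For $J$ real polynomials of degree at most $\Delta$ in $K$ variables, the set on which none vanishes has at most $2(2\Delta)^K\sum_{i\le K}2^i\binom Ji$ connected components. For $J\ge K$ this is at most $2(4e\Delta J/K)^K$. Applied directly, it would lose a logarithm. We avoid the loss by a substitution that repeats each sign pattern many times at little cost in degree.

Choose one witness $(c_1,\ldots,c_D,x_0,\ldots,x_{D-1})$ for each pattern. Take $R$ so large that all witnesses lie in $(-R,R)^{2D}$. With the Chebyshev polynomials $T_i$, substitute
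\begin{equation}
c_i=R\,T_i(y_i),\qquad x_{i-1}=R\,T_n(z_i)\qquad(1\le i\le D).
\end{equation}
By induction on Eq.~(\ref{e-rec}), $x_t$ becomes a polynomial in $(y,z)$ of degree at most $n+t<2n$. To these $n$ polynomials add the $2D$ polynomials $1-T_i(y_i)^2$ and $1-T_n(z_i)^2$, whose degrees are at most $2n$.

The set $\{1-T_i^2>0\}$ consists of $i$ disjoint open intervals, each of which $T_i$ maps onto $(-1,1)$. The added polynomials are therefore all positive on exactly $D!\,n^D$ disjoint open boxes. Each box contains a preimage of every witness. Preimages in different boxes, or with different patterns, lie in different components of the set on which none of the $n+2D$ polynomials vanishes. Warren's theorem gives
\begin{equation}
S(n,D)\,D!\,n^D\le2\Bigl(\frac{4en(n+2D)}D\Bigr)^{2D}.
\end{equation}
The stated bound follows from $D!\ge2(D/e)^D$.

At $u=22$ the bracket in the lemma is less than $4.08\times10^6<2^{22}$. The ratio $2^u/[u(u+2)^2]$ increases for $u\ge22$. This proves Lemma~\ref{l-count}.

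If all $2^n$ melodies can be played, then $n<22D$. Taking $D=d^2$ completes (ii), and taking $D=d$ proves (iii).

\subsection{Typical melodies}

Let $k=\lfloor(n+1)/2\rfloor$ and $\nu=2k-1$. For $0\le t<\nu$ consider the faded signal
\begin{equation}
h(t)=\Bigl(1-\frac{\vert t-k+1\vert}k\Bigr)x_t
=\frac1k\sum_{\substack{i+j=t\\0\le i,j<k}}\tr(A_i\rho_j).
\end{equation}
Expand it as $h(t)=\sum_{l\bmod\nu}\hat h(l)e^{2\pi ilt/\nu}$. The right-hand side is a convolution, so
\[
\hat h(l)=\frac{\tr(\tilde A_l\tilde\rho_l)}{\nu k},\qquad
\tilde A_l=\sum_{j<k}A_je^{-2\pi ilj/\nu},
\]
with $\tilde\rho_l$ defined likewise. By Parseval's identity and Eq.~(\ref{e-hankel}), the squared Hilbert--Schmidt norms of the $\tilde A_l$ sum to at most $\nu kd$, and those of the $\tilde\rho_l$ to at most $\nu k$. Hence
\begin{equation}
\sum_l\vert\hat h(l)\vert\le\sqrt d .
\end{equation}

Fix a small $\varepsilon>0$. Let $h_0$ be the part of $h$ with $\vert\hat h(l)\vert>\sqrt d/(\varepsilon k)$. It is real and has fewer than $\varepsilon k$ frequencies. The remainder satisfies
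\begin{equation}
\sum_t\bigl(h(t)-h_0(t)\bigr)^2\le\frac{\nu d}{\varepsilon k}\le\frac{2d}\varepsilon .
\end{equation}

Fix $k$ consecutive beats with $\vert t-k+1\vert\le k/2$. On these, $s_th(t)\ge\gamma/2$. If $d\le\varepsilon^2\gamma^2k/8$, it follows that $s_th_0(t)>0$ on all but at most $\varepsilon k$ of them. Adding a tiny constant to $h_0$ removes any zeros and preserves these strict inequalities. The resulting sequence obeys a real recurrence of order $\lceil\varepsilon k\rceil$.

The restriction of the melody to the $k$ beats thus belongs to a set that does not depend on $\gamma$ or on the piano, and that has at most
\begin{equation}
S(k,\lceil\varepsilon k\rceil)\sum_{i\le\varepsilon k}\binom ki
\end{equation}
elements. By Lemma~\ref{l-count}, this number is $2^{O(\varepsilon\log(1/\varepsilon))k}$ for $k\ge1/\varepsilon$. We choose the absolute constant $\varepsilon$ so that it is at most $2^{k/2}$ for all large $k$. The melodies concerned then form a fraction at most $2^{-k/2}\le2^{-n/4}$.

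The same choice gives $S(n,\lceil\varepsilon n\rceil)\le2^{n/2}$. So at most a fraction $2^{-n/2}$ of the melodies can be played with $d^2\le\varepsilon n$, or classically with $d\le\varepsilon n$. Outside these two exceptional sets we have $d>\varepsilon^2\gamma^2n/16$ and $d>\sqrt{\varepsilon n}$, and classically $d>\varepsilon n$. This proves (iv).

\section{Quantum musical audiences}

In the auditorium of Ref.~\cite{PS} different listeners hear different pieces, but they may compare notes afterwards. Say that a piano \emph{conveys} a melody to $N$ independent listeners if, at each beat and with probability at least $2/3$, the intended tone is reported strictly more often than any other tone.

\begin{corollary}
The number of levels needed to convey an arbitrary melody of $n$ beats to $N$ listeners is
\begin{equation}
\Theta\Bigl(\sqrt n+\frac nN\Bigr).
\end{equation}
A classical piano needs $\Theta(n)$ states, however large $N$ is.
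\end{corollary}

For sufficiency, apply Theorem~\ref{t-main}(i) with $\gamma^2=\min\{1,2\ln(3q)/N\}$. If $\gamma=1$, no listener errs. Otherwise Hoeffding's inequality shows that a given wrong tone ties or wins against the intended one with probability at most $e^{-N\gamma^2/2}=1/(3q)$. A union bound finishes this direction.

For necessity, fix a beat and a wrong tone $\tau$. Put $\alpha=p_t(\sigma_t)$ and $\beta=p_t(\tau)$. A winning tone has at least $N/q$ votes, so $\alpha\ge2/(3q)$. Also $\alpha>\beta$, since otherwise $\sigma_t$ would outpoll $\tau$ with probability at most $1/2$.

Replace both $\alpha$ and $\beta$ by their mean. The probability that $\sigma_t$ outpolls $\tau$ then drops from at least $2/3$ to at most $1/2$. For one listener, the relative entropy of the original law with respect to the new one is at most their $\chi^2$ divergence $(\alpha-\beta)^2/(\alpha+\beta)$. Pinsker's inequality gives
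\begin{equation}
\frac1{36}\le\frac N2\,\frac{(\alpha-\beta)^2}{\alpha+\beta}\le\frac{3qN}4(\alpha-\beta)^2 .
\end{equation}
The contrast is therefore at least $(27qN)^{-1/2}$, and Theorem~\ref{t-main}(ii) and (iii) apply.

Thus a larger audience can compensate for a smaller quantum instrument, down to order $\sqrt n$ levels. The saving concerns the size of each copy. The product of levels and listeners remains at least of order $n$.

The quadratic saving also survives when a single copy is measured at every beat. Take a closed piano with step $U$ and contrast $\gamma$, and use the Kraus operators $U[I/q+\varepsilon(E_\tau-I/q)]^{1/2}$. Averaged over the outcomes, they define a channel $\Phi_\varepsilon$ that tends to the unitary one as $\varepsilon\to0$. The marginal probability of $\tau$ at beat $t$ is
\[
\frac1q+\varepsilon\Bigl(\tr[E_\tau\Phi_\varepsilon^t(\rho)]-\frac1q\Bigr).
\]
For small enough $\varepsilon>0$, the first $n$ beats therefore have contrast at least $\varepsilon\gamma/2$. The lower bounds still hold, because these marginals have the form~(\ref{e-born}). We do not claim that this contrast is optimal.

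\section{Quantum musical entanglement}

In the Fermi model of Ref.~\cite{PS} each of $K$ keys is a qubit, so that $d=2^K$. Let the listener attend to one key and note whether it sounds. We ask up to which length $n$ every on--off rhythm can be played on that key with some positive contrast.

Theorem~\ref{t-main}(i), with $q=2$ and $\gamma=n^{-1/4}/24$, requires at most $96\sqrt n$ levels. We identify the factor $\mathbb C^2$ with the chosen key and leave any surplus levels idle. Every rhythm with $n\le4^K/96^2$ can then be played. By (ii), some rhythm cannot be played once $n\ge22\cdot4^K$. For $K$ classical keys, (iii) shows that the attainable length is $\Theta(2^K)$.

An entangling step is essential. Suppose that $U$ consists only of single-key unitaries and a permutation of the keys. In the Heisenberg picture the observable $A$ then stays in the real span of the $3K$ single-key Pauli operators. Equation~(\ref{e-rec}) holds with $D=3K$, and Lemma~\ref{l-count} gives $n<66K$, even if the initial state is entangled.

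The attainable length is thus $O(K)$ for such non-entangling steps, $\Theta(2^K)$ for interacting classical keys, and $\Theta(4^K)$ for interacting quantum keys.

\section{Summary}

We have given a quantitative form to the suggestion that quantum music exceeds classical aleatorics. A self-playing quantum piano needs $\Theta(\sqrt n+\gamma^2n)$ levels for $n$ beats at contrast $\gamma$, and a classical one needs $\Theta(n)$ states. This holds in the worst case and for almost all two-tone melodies.

The advantage is a constant factor at fixed contrast. It grows as the contrast is lowered and becomes quadratic at $\gamma$ of order $n^{-1/4}$, where it saturates. Pure states, unitary evolution and projective listening already attain it.

The sharp constants, the dependence on a growing number of tones, and the best contrast under continuous listening remain open.

\end{document}
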